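\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Completed Group Algebras and the Modular Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The completed group algebra $K[[G]]$ of a pro-$p$ group $G$ is the inverse
limit of the group algebras of its finite quotients. We show that the modular
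isomorphism problem for these algebras has a negative answer for every prime
$p$. There are $2^{\aleph_0}$ pairwise nonisomorphic abelian pro-$p$ groups
whose completed group algebras are isomorphic over every field and over every
finite commutative ring. Among countably based pro-$p$ groups, the answer is
positive for abelian groups and negative for metabelian ones. We also obtain,
for every $p$, nonisomorphic central Frattini extensions of a finite $p$-group
with isomorphic small group rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $G$ a pro-$p$ group and $R$ a commutative ring. The
completed group algebra of $G$ over $R$ is the topological algebra
\[
R[[G]]=\varprojlim R[G/N],
\]
where $N$ runs over the open normal subgroups of $G$. Its discrete modules are
the continuous representations of $G$ on discrete $R$-modules. For finite $G$
it is the usual group algebra. The modular isomorphism problem asks whether
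$K[[G]]\simeq K[[H]]$, with $K$ a field of characteristic $p$, forces
$G\simeq H$.

For finite $p$-groups this question goes back to the 1950's; see \cite{M} for
its history. Two companion questions on finite groups were answered in the
negative, by Dade \cite{Da} for group algebras over all fields and by Hertweck
\cite{H} for integral group rings. Garc\'ia-Lucas, Margolis and del R\'io
\cite{GMR} then found nonisomorphic finite $2$-groups with isomorphic modular
group algebras. Their groups are already distinguished over $\Z/4$ \cite{MS}.
For odd $p$ there are counterexamples to the analogous problem for restricted
Lie algebras \cite{GM}. To our knowledge, none has been found among groups,
either finite or pro-$p$.

Abelian groups have been the basic positive case. Deskins \cite{De} proved that
a finite abelian $p$-group is determined by its modular group algebra, and
Berman \cite{B} extended this to countable abelian $p$-groups. In
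characteristic zero the group algebra of a finite abelian group may remember
only its order. Dokuchaev, Exel and Piccione \cite{DEP} showed that the larger
partial group algebra does distinguish finite abelian groups, and the modular
version of their theorem is in \cite{DP}.

The main goal of this paper is to show that Deskins' theorem fails for pro-$p$
groups, for every prime $p$. We construct $2^{\aleph_0}$ pairwise nonisomorphic
abelian pro-$p$ groups whose completed group algebras are isomorphic over every
commutative Artinian ring (Theorem~\ref{thm:abelian}). This includes all fields
and all the rings $\Z/p^n$. Their algebras over $\Z_p$ are nevertheless pairwise
nonisomorphic.

Abelian examples cannot be countably based (Proposition~\ref{prop:ulm}).
However, for every $p$ we find two nonisomorphic countably based metabelian
pro-$p$ groups with isomorphic algebras over all the rings $\Z/p^n$
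(Theorem~\ref{thm:metabelian}).

None of these groups is finitely generated, and we do not settle the problem for
finite groups of odd order. The method does have two consequences for finite
groups. First, an automorphism of $\F_pG$ can carry the relative augmentation
ideal of a maximal subgroup onto that of a nonisomorphic one. Second,
nonisomorphic central Frattini extensions of the same $p$-group can have
isomorphic small group rings. For $p=2$ the latter was observed by Hertweck and
Soriano \cite{HS}. For odd $p$, Tuzzolo \cite{T} has excluded it when the base
group has exponent $p$, class at most $p-2$ and a graded Lazard Lie algebra. We
show that it occurs for every $p$.

The isomorphisms of algebras all come from a standard observation: a twisted
group ring is untwisted once its cocycle becomes a coboundary in the unit group.
The work lies in showing that the corresponding extension of groups does not
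split. For this we borrow the notion of a thin group, with its gliding hump
argument, from abelian group theory \cite{Ri}. We also use the integral
logarithm of Oliver and Taylor \cite[Ch.~6]{O}. What we need about both is
proved below.

\section{Basic definitions}

Subgroups of pro-$p$ groups are understood to be closed, except for torsion
subgroups. Homomorphisms and actions are continuous. Coefficient rings are
discrete, apart from $\Z_p$. We refer to \cite{RZ} for profinite groups and
rings. The Pontryagin dual is denoted by $A^*$, and $A[p^m]$ is the subgroup of
elements of order dividing $p^m$. We put $\cc=2^{\aleph_0}$ and $R_n=\Z/p^n$,
for $n\ge1$.

A homomorphism from $G$ to the unit group of a profinite $R_n$-algebra extends
uniquely to $R_n[[G]]$. We use this without further comment.

\begin{definition}
For pro-$p$ groups $G$ and $H$, we write $G\sim_nH$ if $R_n[[G]]$ and
$R_n[[H]]$ are isomorphic topological rings.
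\end{definition}

\begin{remark}\label{rem:base}
If $G\sim_nH$, then $G\times L\sim_nH\times L$ for every pro-$p$ group $L$.
Also $R[[G]]\simeq R[[H]]$ for every commutative ring $R$ with $p^nR=0$. Indeed,
$R[[G]]$ is the inverse limit of the algebras $R\otimes_{R_n}(R_n[[G]]/J)$,
where $J$ runs over the open ideals.
\end{remark}

Let $A$ be an abelian pro-$p$ group and $I_n(A)$ the augmentation ideal of
$R_n[[A]]$. The group of normalized units
\[
V_n(A)=1+I_n(A)
\]
is an abelian pro-$p$ group containing $A$. For $S\le A$ we regard $V_n(S)$ as
a subgroup of $V_n(A)$, and we set
\[
U(S)=\ker\big(V_n(A)\longrightarrow V_n(A/S)\big).
\]
The ambient group $V_n(A)$ will be clear from the context. We have
$A\cap U(S)=S$, and the groups $U(S)$ with $S$ open form a base of neighborhoods
of $1$.

\begin{proposition}\label{prop:twist}
Let a pro-$p$ group $Q$ act on an abelian pro-$p$ group $W$, and let $A\le W$ be
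invariant. Suppose that $\sigma:W\to V_n(A)$ is a $Q$-equivariant homomorphism
which is the identity on $A$. Then
\[
W\rtimes Q\ \sim_n\ (A\times W/A)\rtimes Q.
\]
An isomorphism is given by $\phi(wq)=\sigma(w)\,\bar w\,q$, where $\bar w$ is
the class of $w$ in $W/A$ and $\sigma(w)$ is read in $R_n[[A]]$.
\end{proposition}

\begin{proof}
Since $\sigma$ is equivariant, $\phi$ is multiplicative on $W\rtimes Q$. In the
other direction, $w\mapsto\sigma(w)^{-1}w$ is an equivariant homomorphism from
$W$ to the units of $R_n[[W]]$, and it is trivial on $A$. Hence
\[
\psi(a\,\bar w\,q)=a\,\sigma(w)^{-1}w\,q
\]
is well defined and multiplicative. Both maps extend to the completed algebras,
and both are the identity on $R_n[[A]]$ and on $Q$. It follows that
$\psi\phi(w)=w$ and $\phi\psi(\bar w)=\bar w$, so they are inverse to each other.
\end{proof}

Taking $W=V_n(A)$ and $Q=1$, we obtain for every abelian pro-$p$ group $A$:
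\begin{equation}\label{eq:basic}
V_n(A)\ \sim_n\ A\times V_n(A)/A.
\end{equation}

The invariant which separates the two sides of \eqref{eq:basic} is defined on
their duals. Let $B$ be the torsion subgroup of $\prod_{j\ge1}\Z/p^j$, regarded
as a discrete group. Then $|B|=\cc$ and $\bigcap_mp^mB=0$.

Suppose that $m_1<m_2<\cdots$ and that the elements $x_i\in p^{m_i}B$ have
bounded order. The sum $\sum_ix_i$ is finite in each coordinate, so it defines
an element of $B$. Dividing coordinatewise, we see that
\begin{equation}\label{eq:tail}
\sum_{l\ge i}x_l\in p^{m_i}B\qquad\text{for all }i.
\end{equation}

The following is a weak form of Richman's definition \cite{Ri}.

\begin{definition}
A discrete abelian $p$-group $N$ is \emph{thin} if every homomorphism $B\to N$
vanishes on $(p^mB)[p]$ for some $m$.
\end{definition}

\begin{lemma}\label{lem:thin}
Cyclic $p$-groups, subgroups of thin groups and direct sums of thin groups are
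thin.
\end{lemma}

\begin{proof}
Only the last assertion needs proof. Suppose that the $N_\lambda$ are thin and
that $\theta=(\theta_\lambda):B\to\bigoplus N_\lambda$ vanishes on no
$(p^mB)[p]$. Choose recursively $x_i\in(p^{m_i}B)[p]$ with $\theta(x_i)\ne0$.
Take $m_{i+1}>m_i$ so large that $\theta_\lambda$ vanishes on
$(p^{m_{i+1}}B)[p]$ for each $\lambda$ in the finite support of $\theta(x_i)$.

These supports are then pairwise disjoint. By \eqref{eq:tail}, the element
$\theta(\sum_lx_l)$ agrees with $\theta(x_i)$ on the support of the latter. So it
has infinite support, which is impossible.
\end{proof}

\section{On the structure of the unit group}

We begin with the result behind the abelian examples.

\begin{theorem}\label{thm:thin}
If the torsion subgroup of an abelian pro-$p$ group $A$ is dense, then
$V_n(A)^*$ is thin.
\end{theorem}

\begin{proof}
Put $V=V_n(A)$. We use three facts.
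\begin{itemize}
\item[(a)] If $F\le A$ is finite, then $U(F)$ has finite exponent. Indeed,
$U(F)-1$ is the ideal generated by $I_n(F)$, which is nilpotent, and $p^n=0$.
\item[(b)] If $A'\le A$ is open, then $V=V_n(A')\,U(F_0)$ for some finite
$F_0\le A$. By density we can choose $F_0$ with $A=A'F_0$, and then $V_n(A')$
maps onto $V_n(A/F_0)$.
\item[(c)] If $A'\le A$ is open, the union of the $V_n(F)$, with $F\le A'$
finite, is dense in $V_n(A')$. This holds because every finite quotient of $A'$
is the image of a finite subgroup.
\end{itemize}

Suppose that $\theta:B\to V^*$ vanishes on no $(p^mB)[p]$. Let $A'\le A$ be open
and $m\ge1$. We claim that there are $x\in p^mB$ with $p^{n+1}x=0$, a finite
subgroup $F\le A'$, and elements $a\in F$ and $y\in I_n(F)$, such that
\begin{equation}\label{eq:witness}
\theta(x)\big(1+(a-1)y\big)\ne0.
\end{equation}

Take $F_0$ as in (b), and enlarge $m$ so that $U(F_0)^{p^m}=1$. Choose an element
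of $(p^{m+n}B)[p]$ outside $\ker\theta$, and write it as $p^nx$ with
$x\in p^mB$. The character $\theta(x)$ is divisible by $p^m$, so it vanishes on
$U(F_0)$. By (b) and (c), the nonzero character $p^n\theta(x)$ is nonzero on
$V_n(F)$ for some finite $F\le A'$.

Since $V_n(F)^{p^n}\subseteq1+I_n(F)^2$, the character $\theta(x)$ is nonzero on
$1+I_n(F)^2$. This group is generated by the units $1+(a-1)y$ with $a\in F$ and
$y\in I_n(F)$. Indeed, $I_n(F)$ is nilpotent, and for $k\ge2$ the products
$(a-1)y$ with $y\in I_n(F)^{k-1}$ generate $I_n(F)^k$ additively. The claim
follows.

Start with $A_1=A$ and $m_1=1$. Given $A_i$ and $m_i$, let $x_i,F_i,a_i,y_i$ be
provided by the claim, and put $\xi_i=\theta(x_i)$. Then choose an open subgroup
$A_{i+1}\le A_i$ and an integer $m_{i+1}>m_i$ such that
\[
\xi_i\big(U(A_{i+1})\big)=0,\qquad U(F_i)^{p^{m_{i+1}}}=1.
\]
Let $\xi=\theta(\sum_lx_l)$. For $l<i$ the character $\xi_l$ vanishes on
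$U(F_i)$, because $F_i\le A_{l+1}$. So does $\theta(\sum_{l>i}x_l)$, by
\eqref{eq:tail}. Therefore $\xi=\xi_i$ on $U(F_i)$.

Being continuous, $\xi$ vanishes on $U(A')$ for some open subgroup $A'$. There
are $i<j$ with $a_ia_j^{-1}\in A'$. The unit
\[
u=1+(a_ia_j^{-1}-1)\,y_i
\]
lies in both $U(A')$ and $U(F_i)$, whence $\xi_i(u)=\xi(u)=0$. On the other
hand $a_j\in A_{i+1}$, so $u$ is congruent to $1+(a_i-1)y_i$ modulo
$U(A_{i+1})$. Thus $\xi_i(u)\ne0$ by \eqref{eq:witness}, a contradiction.
\end{proof}

If $M$ is a discrete abelian $p$-group and $A=M^*$, then $A[p^m]$ is the
annihilator of $p^mM$. So the theorem applies whenever $\bigcap_mp^mM=0$. Since
$B$ is not thin, we obtain a first counterexample.

\begin{corollary}
For $A=B^*$, the two groups in \eqref{eq:basic} are not isomorphic. In
particular, $A$ is not a topological direct factor of $V_n(A)$.
\end{corollary}

The remaining results of this section are needed only in
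Sections~\ref{sec:metabelian} and~\ref{sec:finite}. They say that a finite $A$
is an equivariant retract of $V_n(A)$, but that no retraction respects subgroups
and quotients at the same time.

Let $A$ be finitely generated, and let $I$ be the augmentation ideal of
$\Z_p[[A]]$. Write $[a]=a-1$, and let $\Phi$ be the ring endomorphism induced by
$a\mapsto a^p$. For $u\in1+I$ we have $u^p\Phi(u)^{-1}\in1+pI$, and $\log$ maps
$1+pI$ into $pI$. The integral logarithm
\[
\cL:1+I\longrightarrow I,\qquad \cL(u)=\frac1p\log\big(u^p\,\Phi(u)^{-1}\big),
\]
is therefore a homomorphism. It is natural in $A$ and vanishes on $A$.

\begin{proposition}\label{prop:rho}
If $A$ is a finite abelian $p$-group, there is a homomorphism
$\rho:V_n(A)\to A$ which is the identity on $A$ and commutes with all
automorphisms of $A$.
\end{proposition}

\begin{proof}
Let $p^{\ell(a)}$ be the order of $a$, and write values in $A$ additively.
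Define $\Z_p$-linear maps $\omega,\omega':I\to A$ by $\omega[a]=a$ and
$\omega'[a]=\ell(a)\,a$. Then $\omega(I^2)=0$. Since $\ell(a^p)=\ell(a)-1$ for
$a\ne1$, we also have
\[
\omega'(px-\Phi x)=p\,\omega(x)\qquad\text{for }x\in I.
\]
The formula $\rho(u)=\omega(u-1)-\omega'(\cL u)$ defines an equivariant
retraction $1+I\to A$.

If $u\in1+p^nI$, then $\log u=p^nx$ with $x\in I$, and $\log u\equiv u-1$ modulo
$I^2$. Hence
\[
\omega'(\cL u)=p^{n-1}\omega'(px-\Phi x)=p^n\omega(x)=\omega(u-1).
\]
So $\rho$ factors through $(1+I)/(1+p^nI)=V_n(A)$.
\end{proof}

\begin{lemma}\label{lem:v}
There is a unit $v(X,Y)\in\Z_p[[X-1,Y-1]]$ such that:
\begin{itemize}
\item[(a)] $v(X,Y)=v(Y,X)$ and $v(X,1)=1$;
\item[(b)] $v(X,Y)\,v(XY,Z)=v(Y,Z)\,v(X,YZ)$;
\item[(c)] $v(X,Y)^{p^n}\equiv v(X^p,Y^p)^{p^{n-1}}\pmod{p^n}$;
\item[(d)] $\prod_{i=1}^{p-1}v(X^i,X)^{p^{n-1}}\equiv X^{p^n}\pmod{p^n}$.
\end{itemize}
\end{lemma}

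\begin{proof}
For $A=\Z_p^d$ the algebra $\Z_p[[A]]$ is a power series ring, and
$\cL(u)=\log u-p^{-1}\Phi(\log u)$ as a series over $\Q_p$. If the lowest term
$f$ of $u-1$ has degree $k\ge2$, then the lowest term of $\cL(u)$ is
$(1-p^{k-1})f$. Thus $\cL$ maps $1+I^2$ isomorphically onto $I^2$.

Let $v\in1+I^2$ be the series with
\[
\cL(v)=(X-1)(Y-1)=[XY]-[X]-[Y].
\]
The identities (a) and (b) hold after applying $\cL$, hence they hold.

The series $\exp(-p[X])$ lies in $1+pI$, since $p^k/k!\in p\Z_p$ for $k\ge1$.
Both $\prod_{i=1}^{p-1}v(X^i,X)$ and $X^p\exp(-p[X])$ lie in $1+I^2$ and have
image $[X^p]-p[X]$ under $\cL$. So they are equal, which gives (d) for $n=1$.
For $n=1$, (c) is the congruence $u^p\equiv\Phi(u)$. The general cases follow by
taking $p^{n-1}$-th powers.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $Y=(\Z/p^{n+2})^3$ and $D=\langle e\rangle\times Y$, where $e$ has order
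$p$. Consider $U(Y)\le V_n(D)$. There is no homomorphism $r:U(Y)\to Y$ which is
the identity on $Y$ and satisfies
\[
r\big(U(Y)\cap V_n(S)\big)\subseteq S\qquad\text{for all }S\le D.
\]
\end{proposition}

\begin{proof}
Suppose that $r$ exists, and write $D$ additively. For $x\in D$ and $y\in Y$,
substitution gives a unit $v(x,y)$, which lies in $U(Y)$ by
Lemma~\ref{lem:v}(a). Put
\[
f(x,y)=r\big(v(x,y)\big)\in\langle x,y\rangle\cap Y.
\]
On $Y\times Y$ this is a normalized symmetric $2$-cocycle.

We first show that, for $x,y\in Y$,
\begin{equation}\label{eq:div}
f(x,y)\in\langle px,y\rangle\quad\text{if }
\langle x\rangle\cap\langle y\rangle=0\text{ and }p^nx\ne0.
\end{equation}
Indeed, $f(x+e,y)$ lies in $\langle x+e,y\rangle\cap Y=\langle px,y\rangle$. By
Lemma~\ref{lem:v}(c), the difference $f(x+e,y)-f(x,y)$ is killed by $p^n$. It
belongs to $\langle x\rangle\oplus\langle y\rangle$, and therefore to
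$\langle px,y\rangle$. This proves \eqref{eq:div}.

Fix a basis $a,b,c$ of $Y$. For $x\in\langle a,b\rangle$ of order $p^{n+2}$,
write $f(x,c)=\alpha x+\gamma c$ and set $d(x)=\alpha-\gamma\in\Z/p^{n+2}$. By
\eqref{eq:div} and symmetry, $p$ divides $d(x)$.

If $x,y$ is a basis of $\langle a,b\rangle$, we have
\[
f(x,y)+f(x+y,c)=f(x,c)+f(x+c,y).
\]
Apply the linear form with values $1,0,-1$ on $x,y,c$. It kills the last term,
and shows that the coefficient of $x$ in $f(x,y)$ is $d(x)-d(x+y)$. By symmetry,
\begin{equation}\label{eq:cob}
f(x,y)=d(x)\,x+d(y)\,y-d(x+y)\,(x+y).
\end{equation}

Now add the identities $f(a,ia)+f((i+1)a,b)=f(ia,b)+f(a,ia+b)$ for $0\le i<p$,
and use \eqref{eq:cob} on the last terms. The result is
\[
\sum_{i=1}^{p-1}f(ia,a)+f(pa,b)=p\,d(a)\,a+d(b)\,b-d(pa+b)\,(pa+b).
\]
Compare the coefficients of $a$ modulo $p^2$. On the right we get $0$, as $p$
divides the values of $d$. The term $f(pa,b)$ contributes $0$, by
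\eqref{eq:div}. Finally, Lemma~\ref{lem:v}(d) gives
$p^{n-1}\sum_if(ia,a)=p^na$, so this sum contributes $p$. This is a
contradiction.
\end{proof}

\section{The Isomorphism Problem. Abelian Groups}

We first record a positive result, dual to Berman's theorem \cite{B}.

\begin{proposition}\label{prop:ulm}
Let $G$ and $H$ be countably based abelian pro-$p$ groups, and let $K$ be a field
of characteristic $p$. If $K[[G]]\simeq K[[H]]$ as topological $K$-algebras, then
$G\simeq H$.
\end{proposition}

\begin{proof}
Let $M=G^*$. For an ordinal $\alpha$, put $G_\alpha=(p^\alpha M)^*$, and let
$J_\alpha$ be the kernel of $K[[G]]\to K[[G_\alpha]]$. We have
$G_{\alpha+1}=G_\alpha/G_\alpha[p]\simeq G_\alpha^p$.

The $p$-th power map of $K[[G_\alpha]]$ is the projection onto
$K[[G_{\alpha+1}]]$ followed by two injective maps: the one induced by
$G_\alpha^p\le G_\alpha$, and the Frobenius map on the coefficients. Hence
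$J_{\alpha+1}=\{x:x^p\in J_\alpha\}$. At a limit ordinal, $J_\alpha$ is the
closure of the union of the preceding ideals. So the $J_\alpha$ depend only on
the topological algebra, as does its maximal ideal $I$.

The continuous linear forms on $I$ vanishing on $I^2$ and $J_\alpha$ correspond
to the homomorphisms $G_\alpha\to K$. They form the space
$(p^\alpha M)[p]\otimes K$. Thus the algebra determines the Ulm invariants of
$M$ and the rank of its maximal divisible subgroup. Since $M$ is countable,
Ulm's theorem \cite[\S77]{F} says that these data determine $M$.
\end{proof}

Without the countability assumption, no Artinian coefficient ring suffices.

\begin{theorem}\label{thm:abelian}
For every prime $p$ there are $2^{\aleph_0}$ pairwise nonisomorphic abelian
pro-$p$ groups such that $R[[G]]\simeq R[[H]]$, as topological $R$-algebras, for
any two of them and for every commutative Artinian ring $R$.
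\end{theorem}

\begin{proof}
Let $M$ be the direct sum of $\aleph_0$ copies of $B$, and put $A=M^*$. Define
\[
L=\prod_{n\ge1}\Big(V_n(A)\times V_n(A)/A\times\Z/p^n\Big)^{\cc}.
\]
The dual of $V_n(A)/A$ is a subgroup of $V_n(A)^*$. So $L^*$ is thin, by
Theorem~\ref{thm:thin} and Lemma~\ref{lem:thin}.

For a set $\Sigma$ of positive integers, let $B_\Sigma$ be the direct summand of
$B$ consisting of the sequences supported in $\Sigma$. Put
\[
G_\Sigma=L\times B_\Sigma^*.
\]

We first compare the algebras. For every $n$, \eqref{eq:basic} gives
\[
L\simeq L\times V_n(A)\ \sim_n\ L\times A\times V_n(A)/A\simeq L\times A.
\]
Moreover $M\oplus B_\Sigma\simeq M$, so that
\[
G_\Sigma\ \sim_n\ L\times A\times B_\Sigma^*\simeq L\times A\ \sim_n\ L.
\]
By Remark~\ref{rem:base}, the algebras $R[[G_\Sigma]]$ are all isomorphic when
$p$ is nilpotent in $R$.

Suppose instead that $p$ is invertible in $R$. For a finite abelian $p$-group
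$F$, the ring $\Z[1/p]F$ is the product of the cyclotomic rings
$\Z[1/p,\zeta_{|C|}]$, indexed by the cyclic subgroups $C\le F^*$. The projection
indexed by $C$ is given by a generator of $C$. Passing to the limit, we obtain
\[
R[[G_\Sigma]]\simeq\prod_{C\le G_\Sigma^*\ \text{cyclic}}
R\otimes_\Z\Z[\zeta_{|C|}].
\]
Each $V_n(A)^*$ is a union of finite groups indexed by the finite subgroups of
$M$. Hence $|G_\Sigma^*|=\cc$. Because of the factors $(\Z/p^n)^{\cc}$, this
group has exactly $\cc$ cyclic subgroups of each order $p^n>1$. So the product
does not depend on $\Sigma$.

An Artinian ring is a finite product of rings in which $p$ is nilpotent or
invertible. The assertion about algebras follows.

Now suppose that $G_\Sigma\simeq G_{\Sigma'}$, with $\Sigma\setminus\Sigma'$
infinite. Then $B_\Sigma$ is isomorphic to a direct summand of
$L^*\oplus B_{\Sigma'}$. So the projection of $B$ onto $B_\Sigma$ is a sum
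$\alpha+\beta$, where $\alpha$ factors through $L^*$ and $\beta$ factors through
$B_{\Sigma'}$.

Let $j\in\Sigma\setminus\Sigma'$, and let $b_j$ generate the $j$-th factor of
$B$. If $j$ is large, thinness gives $\alpha(p^{j-1}b_j)=0$. Since
$j\notin\Sigma'$, inspection of the coordinates shows that
$p^{j-1}(B_{\Sigma'}[p^j])\subseteq p^jB_{\Sigma'}$. Therefore
\[
p^{j-1}b_j=\beta(p^{j-1}b_j)\in p^jB,
\]
which is false. To finish, let $\Sigma$ run over a family of $\cc$ infinite sets
with pairwise finite intersections.
\end{proof}

\begin{remark}
The algebras $\Z_p[[G]]$ of these groups are pairwise nonisomorphic. An
isomorphism can be made to preserve the augmentation by twisting it with a
character, and an abelian pro-$p$ group is recovered as $I/\overline{I^2}$. Thus
there are isomorphisms modulo every power of $p$, but none over $\Z_p$.
\end{remark}

\section{The Isomorphism Problem. Metabelian Groups}\label{sec:metabelian}

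To use Proposition~\ref{prop:obstruction}, we express its conditions on
subgroups by a group action. Let $D$ be an abelian pro-$p$ group and $\cS$ a
countable family of finite subgroups of $D$. Put
\begin{equation}\label{eq:AQ}
A=D\times\prod_{S\in\cS}D/S,\qquad Q=\prod_{S\in\cS}\Z_p.
\end{equation}
Let $\pi:A\to D$ be the projection, and let $q_S$ generate the factor of $Q$
indexed by $S$. In additive notation, we let $(\lambda_S)\in Q$ act on $A$ by
\[
\big(x,(y_S)\big)\longmapsto\big(x,(y_S+\lambda_S\bar x)\big).
\]
The fixed points of $q_S$ form the subgroup $\pi^{-1}(S)$. In particular $q_S$
fixes $V_n(S)$ pointwise. Consequently, every equivariant homomorphism $r$ from
an invariant subgroup $F\le V_n(A)$ to $A$ satisfies
\begin{equation}\label{eq:subgroups}
\pi r\big(F\cap V_n(S)\big)\subseteq S\qquad\text{for all }S\in\cS.
\end{equation}

\begin{lemma}\label{lem:W}
There are countably based abelian pro-$p$ groups $A\le W$, and an action of a
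countable product $Q$ of copies of $\Z_p$ on $W$ which preserves $A$, such that:
\begin{itemize}
\item[(a)] for every $n$ there is an equivariant homomorphism
$\sigma_n:W\to V_n(A)$ which is the identity on $A$;
\item[(b)] there is no equivariant retraction $W\to A$;
\item[(c)] $A$ does not have finite exponent.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e$ have order $p$, and put
\[
Y_j=(\Z/p^{j+2})^3,\qquad D_j=\langle e\rangle\times Y_j,\qquad
D=\langle e\rangle\times\prod_{j\ge1}Y_j.
\]
Let $\cS$ consist of all subgroups of all the $D_j$, and define $A$ and $Q$ by
\eqref{eq:AQ}. Then (c) is clear.

Denote by $U_j$ the finite group $U(Y_j)\le V_j(D_j)$. Let $F_j$ be the smallest
closed invariant subgroup of $V_j(A)$ containing $U_j$, and put $C_j=F_j\cap A$.
Note that $Y_j\le C_j$.

The invariant open subgroups $A'$ of $A$ form a base of neighborhoods of $1$, and
each contains almost all the $Y_j$. Hence
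\begin{equation}\label{eq:small}
F_j\le U(A')\quad\text{and}\quad C_j\le A'\qquad\text{for almost all }j.
\end{equation}
So multiplication defines a continuous homomorphism $\prod_jC_j\to A$. We set
\[
W=\Big(A\times\prod_jF_j\Big)\Big/
\Big\{\Big(\prod_jc_j^{-1},(c_j)_j\Big):c_j\in C_j\Big\}.
\]
The group $A$ embeds in $W$, and the two copies of each $C_j$ are identified.

For (a) it suffices to give equivariant homomorphisms $F_j\to V_n(A)$ which are
the identity on $C_j$ and whose images tend to $1$. For $j\ge n$ we take
reduction modulo $p^n$; the images tend to $1$ by \eqref{eq:small}.

For $j<n$ and an invariant open subgroup $A'$, consider the equivariant
homomorphisms $F_j\to A/A'$ which agree with the projection on $C_j$. There are
finitely many, since each is determined by its values on $U_j$. There is at
least one, by Proposition~\ref{prop:rho} applied to $A/A'$. The inverse limit of
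these finite nonempty sets is nonempty. It provides the required map
$F_j\to A\le V_n(A)$.

For (b), suppose that $r:W\to A$ is an equivariant retraction. By continuity,
the $\langle e\rangle$-coordinate of $r$ vanishes on $F_j$ for some $j$. By
\eqref{eq:subgroups} with $S=D_j$, the map $\pi r$ then sends $U_j$ into $Y_j$.
It is the identity on $Y_j$ and satisfies \eqref{eq:subgroups} for every
$S\le D_j$. This contradicts Proposition~\ref{prop:obstruction} with $n=j$.
\end{proof}

\begin{theorem}\label{thm:metabelian}
For every prime $p$ there are nonisomorphic countably based metabelian pro-$p$
groups $G$ and $H$ such that $R[[G]]\simeq R[[H]]$ for every commutative ring $R$
in which $p$ is nilpotent.
\end{theorem}

\begin{proof}
Take $A$, $W$ and $Q$ from Lemma~\ref{lem:W}. Put $W_1=A\times W/A$ and $W_2=W$;
both contain $A$. Let $\Omega$ be the additive group of $\F_p[[Q]]$, with $Q$
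acting by multiplication. Define
\[
E_i=(W_i\times A\times\Omega)\rtimes(\Z_p\times Q),\qquad i=1,2.
\]
Here $Q$ acts diagonally, and a generator $t$ of $\Z_p$ acts by
$(w,a,\omega)\mapsto(wa,a,\omega)$. These groups are metabelian and countably
based. We take $G=E_1$ and $H=E_2$.

The homomorphism
\[
W\times A\times\Omega\longrightarrow V_n(A\times A\times\Omega),\qquad
(w,a,\omega)\longmapsto\sigma_n(w)\cdot(1,a,\omega),
\]
where $\sigma_n(w)$ is read in the first copy of $A$, commutes with $t$ and with
$Q$. It is the identity on $A\times A\times\Omega$. By
Proposition~\ref{prop:twist}, we have $G\sim_nH$ for all $n$, and
Remark~\ref{rem:base} gives the assertion about algebras.

To distinguish the groups, let $T_i$ be the kernel of $E_i\to Q$. It is
nilpotent of class $2$, and we claim that it contains every nilpotent normal
subgroup of $E_i$. Let $q\in Q$ be the image of an element of such a subgroup.
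Taking repeated commutators with $\Omega$, we find that $q-1$ is nilpotent in
$\F_p[[Q]]$. Since $(q-1)^{p^k}=q^{p^k}-1$ and $Q$ is torsion free, $q=1$.

Thus an isomorphism $E_1\to E_2$ would carry $T_1$ onto $T_2$. By
Lemma~\ref{lem:W}(c) the group $\Z_p$ acts faithfully, and so
\[
[T_i,T_i]=A\le W_i,\qquad Z(T_i)=W_i\times\Omega.
\]
The subgroup $[T_1,T_1]$ has a complement in $Z(T_1)$ which is normal in $E_1$,
namely $W/A\times\Omega$. Such a complement in $E_2$ would yield an equivariant
retraction $W\to A$. Hence $G\not\simeq H$.
\end{proof}

\section{Some finite examples}\label{sec:finite}

If $A$ is finite in Proposition~\ref{prop:twist}, then $\rho\sigma$ is an
equivariant retraction of $W$ onto $A$. The two groups obtained there are
therefore isomorphic. The isomorphism of algebras can still behave differently
from every isomorphism of the groups. In both examples $p$ is arbitrary.

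\begin{example}\label{ex:maximal}
For every $n$ there are a finite metabelian $p$-group $G$, nonisomorphic maximal
subgroups $N_1$ and $N_2$, and an augmentation preserving automorphism $\alpha$
of $R_nG$ which maps the relative augmentation ideal of $N_2$ onto that of
$N_1$.

Let $D=\langle e\rangle\times Y$ be as in Proposition~\ref{prop:obstruction},
and let $\cS$ consist of all its subgroups. Define $A$ and $Q$ by \eqref{eq:AQ},
with $\Z/p^{n+2}$ in place of $\Z_p$. The projection
$\chi:A\to\langle e\rangle$ is $Q$-invariant. Put $C=\ker\chi$ and
$U=U(C)\le V_n(A)$. By \eqref{eq:subgroups} and
Proposition~\ref{prop:obstruction}, the sequence of $Q$-modules
\begin{equation}\label{eq:nonsplit}
1\longrightarrow C\longrightarrow U\longrightarrow U/C\longrightarrow1
\end{equation}
does not split.

Let $W=AU$, so that $W/A\simeq U/C$. Put $G=(A\times W/A)\rtimes Q$. The map
$\chi$ and its linear extension give homomorphisms $\chi_1$ from $G$ and $\chi_2$
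from $W\rtimes Q$ onto $\langle e\rangle$, with kernels
\[
N_1=(C\times U/C)\rtimes Q,\qquad N_2=U\rtimes Q.
\]
Proposition~\ref{prop:twist}, with $\sigma$ the inclusion, gives an isomorphism
$\alpha:R_n[W\rtimes Q]\to R_nG$. It satisfies $\chi_1\alpha=\chi_2$ as maps to
$R_n\langle e\rangle$. By Proposition~\ref{prop:rho} we may identify
$W\rtimes Q$ with $G$.

To see that $N_1\not\simeq N_2$, we count homomorphisms. For a finite group $P$
and a finite $Q$-module $M$,
\[
|\mathrm{Hom}(P,M\rtimes Q)|=\sum_{\beta:P\to Q}|Z^1_\beta(P,M)|,
\]
where $Z^1_\beta$ denotes the cocycles for the action through $\beta$. For every
$\beta$,
\[
|Z^1_\beta(P,U)|\le|Z^1_\beta(P,C)|\cdot|Z^1_\beta(P,U/C)|,
\]
with equality only if all cocycles lift from $U/C$ to $U$. Take
$P=(U/C)\rtimes Q$, with $\beta$ the projection. A lift of the cocycle
$\bar uq\mapsto\bar u$ would restrict to an equivariant section of
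\eqref{eq:nonsplit}. So $P$ has strictly fewer homomorphisms to $N_2$ than to
$N_1$.

In particular, for $n=1$, the map induced by $\alpha$ on the Frattini quotient
$I/I^2$ of $G$ does not come from an automorphism of $G$. In the terminology of
\cite{T}, the Levi factorization fails.
\end{example}

\begin{example}
There are nonisomorphic finite $p$-groups $E_1$ and $E_2$, both central Frattini
extensions of the same group by a group $\langle z\rangle$ of order $p$, whose
small group rings
\[
\Lambda_i=\F_pE_i\big/(z-1)I(E_i)
\]
are isomorphic by a map fixing $z$. Here $I(E_i)$ is the augmentation ideal.

Take $G$ and $\alpha$ from Example~\ref{ex:maximal}, with $n=1$, and regard the
$\chi_i$ as homomorphisms to the additive group $\F_p$. Choose $m\ge1$ with
$G^{p^m}=1$. Let $s$ have order $p^{m+1}$, put $z=s^{p^m}$, and define
\[
E_i=\langle s\rangle\rtimes G,\qquad gsg^{-1}=s\,z^{\chi_i(g)}.
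\]
Then $E_i/\langle z\rangle\simeq\Z/p^m\times G$.

For a normalized unit $u=\sum u_hh$ of $\F_pG$, put $k=\sum u_h\chi_1(h)$. In
$\Lambda_1$ we have
\[
s^{-1}us=u+k(z-1)=u\,z^k.
\]
For $u=\alpha(g)$ the exponent $k$ is $\chi_2(g)$. Hence $g\mapsto\alpha(g)$ and
$s\mapsto s$ define a homomorphism $\Lambda_2\to\Lambda_1$. Its inverse is
obtained from $\alpha^{-1}$ in the same way.

In $E_2$ the element $s$ has order $p^{m+1}$, and its centralizer
$\langle s\rangle\times N_2$ has index $p$. Let $x=s^ig\in E_1$ have order
$p^{m+1}$ and a centralizer of index $p$. Then $p\nmid i$, and $s^jh$ commutes
with $x$ if and only if
\[
gh=hg\quad\text{and}\quad i\chi_1(h)=j\chi_1(g).
\]
We claim that $\chi_1(g)=0$. If $g$ is central in $G$, its component in $A$ is
fixed by $Q$, and so lies in $\ker\pi$. If $g$ is not central, the centralizer
of $x$ must be all of $\langle s\rangle C_G(g)$, and so contains $s$. The claim
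follows in both cases.

Thus the centralizer of $x$ is contained in $\langle s\rangle\times N_1$, and
hence equals it. An isomorphism $E_2\simeq E_1$ would now give
$\langle s\rangle\times N_2\simeq\langle s\rangle\times N_1$. By the
Krull--Schmidt theorem this contradicts $N_1\not\simeq N_2$.
\end{example}

Two cases are left open for odd $p$: finite $p$-groups and, more generally,
finitely generated pro-$p$ groups. Example~\ref{ex:maximal} limits the form of a
positive answer in the finite case. The isomorphism of groups cannot always be
chosen to agree with the given isomorphism of algebras, even on the Frattini
quotient.

\end{document}
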